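\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newcommand{\FF}{\mathbb F}
\newcommand{\ql}{\overline{\mathbb Q}_\ell}
\newcommand{\U}{\mathbf U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\vp}{\varphi}
\newcommand{\per}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\JL}{JL}
\DeclareMathOperator{\art}{art}
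\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}

\begin{document}

\title[A short proof of the Boyarchenko--Weinstein theorem]{A short proof of the Boyarchenko--Weinstein theorem on affinoids in the Lubin--Tate tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boyarchenko and Weinstein constructed affinoids in the Lubin--Tate space of infinite level whose reductions realize the local Langlands and Jacquet--Langlands correspondences for a class of supercuspidal representations of positive depth. We give a short proof of their theorem, for every nonarchimedean local field. The reduction is read off from a single Gauss valuation on the period ring. The cohomology of the resulting maximal variety is computed by a single Fourier--Deligne transform.
\end{abstract}

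\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $K$ be a nonarchimedean local field of either characteristic, with uniformizer $\varpi$, residue field $\FF_q$ and Weil group $\cW_K$. Put $G=GL_n(K)$. Let $D/K$ be the central division algebra of invariant $1/n$, let $L/K$ be the unramified extension of degree $n$, and let $C$ be a completed algebraic closure of $K$. The group $G\times D^\times\times\cW_K$ acts on the Lubin--Tate space $\cM$ of infinite level over $C$. Global arguments show that the cohomology of $\cM$ realizes the local Langlands correspondence $\pi\mapsto\sigma(\pi)$ and the Jacquet--Langlands correspondence $\pi\mapsto\JL(\pi)$ \cite{Boyer,HT}. Yoshida \cite{Yos} located the depth zero representations in the geometry of the tower. Boyarchenko and Weinstein \cite{BW} proved the following theorem in positive depth.

Fix $m\geq1$. Call a character $\theta\colon L^\times\to\ql^\times$ \emph{primitive} if it is trivial on $1+\fp_L^{m+1}$ and its restriction to $1+\fp_L^m$ has trivial stabilizer in $\Gal(L/K)$. Equivalently, $\theta$ has conductor $m+1$, and no twist of $\theta$ by a character factoring through the norm to a proper subextension has smaller conductor.

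\begin{thma}
There is a disjoint union $V\subset\cM$ of open affinoids, stable under $G\times D^\times\times\cW_K$, whose reduction $\overline V$ carries an action of this group with the following property. For an irreducible admissible $\ql$-representation $\pi$ of $G$, these conditions are equivalent:
\begin{enumerate}
\item $\Hom_G\bigl(\pi,H^{n-1}_c(\overline V,\ql)\bigr)\neq0$;
\item some character twist of $\sigma(\pi)$ is $\Ind_{L/K}\theta$ with $\theta$ primitive.
\end{enumerate}
When they hold, the space in \textup{(1)} is isomorphic to $\JL(\pi)^\vee\otimes\sigma^\sharp(\pi)$ as a representation of $D^\times\times\cW_K$.
\end{thma}

We make the conventions explicit. As in \cite{IT,Tok}, a \emph{reduction} is the special fiber of an equivariant flat formal model. Ours is the reduced scheme obtained as a fiber product in \cite{BW}; we do not assert that the model contains every power-bounded function. The cohomology of $\overline V$ is the product of the compactly supported cohomologies of its pieces, so it is an induced representation, as in \cite{BW}. The reciprocity maps $\art_E\colon\cW_E\to E^\times$ send arithmetic Frobenius elements to uniformizers, $\sigma(\pi)$ is normalized accordingly, and $\sigma^\sharp(\pi)$ is the Tate twist $\sigma(\pi)(\frac{1-n}2)$. For $n=1$ one takes $V=\cM$ and the theorem is classical Lubin--Tate theory, so we assume $n\geq2$ outside Part 2.

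Put $Q=q^n$. The scheme $\overline V$ is built from a hypersurface $X$ in a unipotent group $\U$ over $\FF_Q$ (\S\ref{ss:U}). The finite group $U=\U(\FF_Q)$ acts on $X$ and contains $\FF_Q$ as a central subgroup. The second main result of \cite{BW}, in its precise form, describes this action.

\begin{thmb}
Let $\psi$ be a character of $\FF_Q$ with exactly $f$ conjugates under $\Gal(\FF_Q/\FF_q)$, and put $i=n+n/f-2$. The $\psi$-part $\rho_\psi$ of $H^\bullet_c(X\otimes\overline\FF_q,\ql)$ lies in degree $i$ and is an irreducible representation of $U$ of dimension $Q^{(n-n/f)/2}$. Geometric Frobenius acts on it by $(-1)^iQ^{i/2}$.
\end{thmb}

Thus the cohomology of $X$ is multiplicity free, and $X$ is maximal: it has as many $\FF_Q$-points as its Betti numbers allow. Proposition \ref{p:model} also recovers the description of $\rho_\psi$ as an induced representation.

The proof of Theorem B in \cite{BW} constructs the candidate representations first, removes variables in pairs, evaluates Gauss sums, and finally compares multiplicities. Chan \cite{Chan} and Ivanov--Nie \cite{IN24,IN25} extended the theorem to much larger classes of varieties. The argument of \cite{IN25} rests on vanishing results for local systems, on the cohomology of the Hermitian curve, and on a separate proof of irreducibility. Here concentration in one degree, irreducibility and purity come together from one identity, with no induction and no cases. On the analytic side, Takaya \cite{Tak} has constructed such affinoids at finite level in $p$-adic local Shimura varieties, using Breuil--Kisin--Fargues modules over universal deformations. We stay at infinite level, where one estimate (Lemma \ref{l:gauss}) replaces the quasilogarithm calculations of \cite{BW} and the separate construction of a norm morphism.

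\section{Outline of the paper}

Part 1 constructs $V$. We start, as \cite{BW} does, from the determinant description of $\cM$ due to Weinstein and Scholze--Weinstein. The affinoid, its stabilizer and the variety $X$ are those introduced in \cite{Wei16,BW}. We compute the determinant in the period ring and obtain the equation of $X$ by changing one row or column of a matrix. Matrices of this shape occur in \cite{Lus,Boy,Chan}.

Part 2 proves Theorem B and uses only \S\ref{ss:U} of Part 1. We place $X$ in the family $(X\times X)/U\to X/U$ and show that the $\psi$-part of its cohomology is the Fourier transform of a rank one sheaf on an orbit. The quotient $(X\times X)/U$ comes from the proof of the orthogonality relations in \cite{DL}. Fourier transforms of orbits belong to the orbit method \cite{Kaz,BD}.

Part 3 identifies the representations (Theorem C) and deduces Theorem A. The method here is not new: it combines Howe's intertwining argument \cite{Howe} with Henniart's comparison of characters \cite{Hen92,Hen93}, as in \cite{BW13}. We give it in full, for $G$ and $D^\times$ at once. No result proved in \cite{BW} or \cite{BW13} is used.

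\part{The affinoids and their reductions}

\section{The Lubin--Tate space and the period ring}

\subsection{Universal covers}
Let $k=\overline\FF_q$ be the residue field of $C$ and of its tilt $C^\flat$. An element $w\in\cW_K$ acts on $k$ as the $q^{\deg w}$-th power map. Let $B$ be the Fargues--Fontaine ring of $C^\flat$ over $K$, with Frobenius $\vp$. It contains the completed maximal unramified extension $\breve K\supset L$.

Let $H$ be the formal $\cO_K$-module with logarithm $\sum_{i\ge0}T^{Q^i}/\varpi^i$. Put $\varpi'=(-1)^{n-1}\varpi$, and let $H'$ have logarithm $\sum_{i\ge0}T^{q^i}/\varpi'^i$. The generic fibers $\tilde H$, $\tilde H'$ over $C$ of their universal covers are perfectoid open discs, whose $C$-points form the maximal ideal of $\cO_{C^\flat}$. By \cite[\S4.4]{FF}, the maps
\[
\per z=\sum_{i\in\mathbb Z}[z^{Q^i}]\varpi^{-i},\qquad \per z'=\sum_{i\in\mathbb Z}[z^{q^i}]\varpi'^{-i}
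\]
are Galois equivariant linear isomorphisms $\tilde H(C)\cong B^{\vp^n=\varpi}$ and $\tilde H'(C)\cong B^{\vp=\varpi'}$. The algebra $D=\bigoplus_{i=0}^{n-1}L\Pi^i$ acts on the first space, with $L$ acting by scalars and $\Pi$ by $\vp$.

Over $\cO_L$, the module $H$ is a Lubin--Tate module for $\varpi$. Fix a generator $t=\per\xi$ of its Tate module. Since $H$ is defined over $\cO_K$, we have $w(t)\in\cO_L^\times t$ for all $w\in\cW_K$. By \cite{LT}, if $w\in\cW_L$ and $\art_L(w)=\varpi^lu$ with $u$ a unit, then
\begin{equation}\label{e:LT}
\deg w=nl,\qquad w(t)=u^{-1}t.
\end{equation}

\subsection{The determinant}
Identify $K^n$ with $L$ through an $\cO_K$-basis $\alpha_0,\dots,\alpha_{n-1}$ of $\cO_L$. Then $M_n(K)=\End_K(L)=\bigoplus_{i\bmod n}Ls^i$, where $s$ is the Frobenius of $L$. The space $\tilde H^n=\Hom_K(L,\tilde H)$ is a $(D,M_n(K))$-bimodule. We regard $h\in\tilde H$ as the map $a\mapsto ah$. Then every $x\in\tilde H^n$ is uniquely a sum $\sum_{i\bmod n}x_is^i$ with $x_i\in\tilde H$, and
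\[
ah=ha\quad(a\in L),\qquad \Pi h=\vp(h)s.
\]
Put $\det x=\det\bigl(\vp^j(x(\alpha_l))\bigr)_{0\le j,l<n}\in B^{\vp=\varpi'}$ and $\tau=\det t$. The following is the description of $\cM$ from \cite[\S\S6.3--6.5]{SW} and \cite[\S2.7]{Wei16}; see also \cite{Wei12} in equal characteristic. It says that $x$ lies in $\cM$ when the corresponding map $\cO^n\to\cO(1/n)$ on the Fargues--Fontaine curve degenerates exactly at the point defined by $C$.

\begin{thm}
The map $\det$ comes from a morphism $\tilde H^n\to\tilde H'$, and $\cM=\det^{-1}(K^\times\tau)$. The element $(g,d,w)$ acts by $x\mapsto d\,\Pi^{-\deg w}\,(w\circ x)\,g^{-1}$. On $\cM$ it multiplies $\det x$ by the inverse of
\[
\kappa(g,d,w)=\det(g)\Nrd(d)^{-1}\art_K(w).
\]
\end{thm}

All our actions are on the left, and a group element acts on cohomology by pullback along its inverse. Factoring out the matrix $(\vp^j\alpha_l)$, whose determinant is a unit, gives
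\begin{equation}\label{e:det}
\tau\in\cO_L^\times\prod_{j=0}^{n-1}\vp^j(t),\qquad \frac{\det x}{\tau}=\frac{\det\bigl(\vp^j(x_{l-j})\bigr)_{j,l}}{\prod_{j=0}^{n-1}\vp^j(t)}.
\end{equation}

\subsection{A Gauss valuation}
Normalize the valuation of $C^\flat$ by $v(\xi)=1/(Q-1)$, and fix $r$ with $1/q<r<1$. The formula $v_r(\sum[a_i]\varpi^i)=\min_i(v(a_i)+ri)$ defines a valuation on $B$ \cite[Ch.~1]{FF}, and hence on its fraction field. Teichm\"uller lifts embed $k$ in the residue field.

\begin{lem}\label{l:gauss}
The number $v_r\per z$ is a strictly increasing function of $v(z)$. For $0\le j<n$ we have $v_r(\vp^jt)=q^j/(Q-1)$, and for $z\in\cO_{C^\flat}$ the element $\vp^j(\per{\xi z}/t)$ is integral with residue $\bar z^{q^j}$.
\end{lem}

\begin{proof}
The first assertion is clear. The $i$-th term of $\vp^j\per{\xi z}$ has valuation at least $c_i=q^{j+ni}/(Q-1)-ri$. The difference $c_{i+1}-c_i=q^{j+ni}-r$ is positive for $i\geq0$ and negative for $i<0$. So $\vp^j\per{\xi z}$ equals $[\xi z]^{q^j}$ up to terms of valuation greater than $c_0$. Now divide by the case $z=1$.
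\end{proof}

The same proof, with $n=1$, applies to $\per{\ }'$ and any $\xi'$ of valuation $1/(q-1)$. By \eqref{e:det}, $v_r(\tau)=1/(q-1)$. Hence $\tau=\per{\xi'}'$ for such a $\xi'$.

Define $\nu\per z=\log_q(v(z)/v(\xi))$. By the lemma, $\nu$ satisfies the ultrametric inequality and is invariant under $\cO_L^\times$. Also $\nu(t)=0$, $\nu(\vp h)=\nu(h)+1$ and $\nu(\varpi h)=\nu(h)+n$. If $\nu(h)\geq0$, let $\bar h\in k$ be the residue of $h/t$. The map $h\mapsto\bar h$ is $\cO_L$-linear, with kernel $\{\nu>0\}$.

Extend $\nu$ to $\tilde H^n(C)$ by $\nu(x)=\min\nu(x_i)$. On $D$ let $\nu$ be the $\Pi$-adic valuation. On $M_n(K)$ put $\nu(\sum\gamma_is^i)=\min\nu(\gamma_i)$, which is a multiple of $n$. Then $\nu(\delta x\gamma)\geq\nu(\delta)+\nu(x)+\nu(\gamma)$.

\section{The special affinoid}

\subsection{The group $\U$ and the variety $X$}\label{ss:U}
Consider the ring scheme over $\FF_Q$ of expressions $a_0+a_1e_1+\dots+a_ne_n$, where $e_ia=a^{q^i}e_i$ and, for $i,j\geq1$,
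\begin{equation}\label{e:table}
e_ie_j=\begin{cases}e_{i+j}&\text{if $i+j=n$, or if $m=1$ and $i+j<n$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
Let $\pr_n$ be the coordinate $a_n$, and let $F$ raise all coordinates to the $Q$-th power. Define
\[
\U=\{a_0=1\},\qquad Y=\{y\in\U:\pr_n(y)=0\},\qquad X=\{x\in\U:F(x)x^{-1}\in Y\}.
\]
An element $u\in U=\U(\FF_Q)$ acts on $X$ by $x\mapsto xu^{-1}$, and $\FF_Q^\times$ acts by conjugation. We identify $\FF_Q$ with the central subgroup $\{1+ae_n\}$ of $U$.

\subsection{Some open subgroups}\label{ss:J}
Let $A$ be $M_n(K)$ or $D$, and let $s_A$ be $s$ or $\Pi$ respectively. Put $A^\perp=\bigoplus_{i=1}^{n-1}Ls_A^i$. Let $\mathfrak A=\bigoplus_{i=0}^{n-1}\cO_Ls_A^i$, a maximal order, and let $\mathfrak P$ be its radical. Set
\[
\fa_m=\begin{cases}\varpi^{m/2}\mathfrak A&m\text{ even,}\\ \varpi^{(m-1)/2}\mathfrak P&m\text{ odd,}\end{cases}
\qquad J_A=1+\fp_L^m+(\fa_m\cap A^\perp).
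\]
Then $J_A$ is a group normalized by $L^\times$, and $L^\times J_A=L^\times(1+\fa_m)$. We use the subscript $G$ when $A=M_n(K)$.

Call $M_n(K)$ \emph{active} if $m$ is even, and $D$ active if $m$ is odd. The other algebra is \emph{passive}. In the active algebra put $e_i=\varpi^{\lfloor m/2\rfloor}s_A^i$ for $1\le i<n$, and $e_n=\varpi^m$. Then $J_A=1+\bigoplus\cO_Le_i$, and \eqref{e:table} holds modulo $\bigoplus\fp_Le_i$. Reducing coefficients therefore gives a surjective homomorphism $J_A\to U$. In the passive algebra $J_A\subset1+\fa_{m+1}$, so $1+\varpi^ma+y\mapsto1+\bar ae_n$ (for $y\in A^\perp$) is a homomorphism $J_A\to\FF_Q\subset U$. We write both maps as $j\mapsto\bar\jmath$. Finally, let
\[
\cJ=\{(aj,a'j',w):a,a'\in L^\times,\ j\in J_G,\ j'\in J_D,\ w\in\cW_L,\ \art_L(w)=a'/a\}.
\]

\subsection{Statement of the result}

\begin{thm}\label{t:aff}
There is an open affinoid $\cZ\subset\cM$, with a flat formal model on which its stabilizer acts, having the following properties.
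\begin{enumerate}[\upshape(a)]
\item The stabilizer of $\cZ$ in $G\times D^\times\times\cW_L$ is $\cJ$. Every translate of $\cZ$ under $G\times D^\times\times\cW_K$ is a translate under $G\times D^\times$, and distinct translates are disjoint.
\item The special fiber is $\overline\cZ=X_k^{\mathrm{perf}}\times_{\FF_q}(1+\fp_K^m)$, for a morphism $X\to\FF_q$ and the map $1+\varpi^ma\mapsto\bar a$. The group $\cJ$ acts on the second factor through $\kappa^{-1}$.
\item The group $\cJ$ acts on the first factor as follows. An element $j\in J_A$ acts as $\bar\jmath\in U$ if $A$ is active, and as $\bar\jmath^{-1}$ if $A$ is passive. For $a=\varpi^lu$ with $u\in\cO_L^\times$, the element $(a,a,1)$ acts as $\bar u\in\FF_Q^\times$. An element of $\cJ\cap(L^\times\times L^\times\times\cW_L)$ with active component $1$ acts on $X(k)$ by the Galois action of its third component.
\end{enumerate}
\end{thm}

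The proof fills the rest of this section. Quasicompact open subsets of a perfectoid polydisc over $C$ are determined by their $C$-points, and so are reductions of functions. We therefore compute with $C$-points.

\subsection{A polydisc and its symmetries}\label{ss:sym}
Put $\nu_i=\nu(e_i)$, so that $0<\nu_1\le\dots\le\nu_n=nm$. Let
\[
\Lambda=\Bigl\{\sum_{i=1}^ny_is^i:\nu(y_i)\geq\nu_i\Bigr\},\qquad \cY=t+\Lambda,\qquad \cZ=\cY\cap\cM.
\]
Let $\Lambda^+\subset\Lambda$ be defined by the strict inequalities. The set $\cY$ is a closed perfectoid polydisc, open in $\tilde H^n$. We write its points $x$ uniquely as follows, with $\nu(h_i)\geq0$, and define $\bar x\in\U(k)$:
\begin{align*}
x&=t+\textstyle\sum h_ie_i,& \bar x&=1+\textstyle\sum\bar h_ie_i&&(m\text{ even}),\\
x&=t+\textstyle\sum e_ih_i,& \bar x&=1+\textstyle\sum e_i\bar h_i&&(m\text{ odd}).
\end{align*}
The map $x\mapsto\bar x$ identifies the reduction of $\cY$ with $\U_k^{\mathrm{perf}}$. Its fibers are cosets of $\Lambda^+$.

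\begin{lem}\label{l:act}
If $x\in\cY$, $d\in J_D$ and $g\in J_G$, then $dxg\in\cY$ and $\overline{dxg}=\bar d\,\bar x\,\bar g$.
\end{lem}

\begin{proof}
For the active group, multiply out and use \eqref{e:table}. Let $1+\varpi^ma+y$ belong to the passive group, with $y\in A^\perp$. Then $\nu(y)>nm/2$ if $m$ is even, and $\nu(y)\geq n(m+1)/2$ if $m$ is odd. In both cases $\nu(y)>\nu_{n-1}$ and $\nu(y)+\nu_1>\nu_n$. The product of $y$ and $t$ has no $s^n$-term, so the first inequality puts it in $\Lambda^+$. The second does the same for the product of $y$ and $\Lambda$. Also $\varpi^m\Lambda\subset\Lambda^+$. So modulo $\Lambda^+$ our element adds $\varpi^mat$ to $x$, as required.
\end{proof}

Conjugation by $\varpi^lu\in L^\times$ plainly preserves $\cY$ and conjugates $\bar x$ by $\bar u$. Next let $w\in\cW_L$ and $a=\art_L(w)=\varpi^lu$. Consider $(1,a,w)$ if $m$ is even, and $(a^{-1},1,w)$ if $m$ is odd. By \eqref{e:LT}, this element fixes $t$ and replaces $h_i$ by $uw(h_i)=t\,w(h_i/t)$. So it preserves $\cY$ and sends $\bar x$ to $w(\bar x)$. The elements considered so far generate $\cJ$. They act by the rules of Theorem \ref{t:aff}(c) on the coordinate
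\[
\hat x=\bar x\quad(m\text{ even}),\qquad \hat x=\bar x^{-1}\quad(m\text{ odd}).
\]

For any $w\in\cW_K$ we have $w\circ x=\sum w(x_i)s^{i+\deg w}$. So if $w(t)=ut$, then $w\circ\cY=\cY us^{\deg w}$. Since $t\in\cZ$, the next lemma completes the proof of Theorem \ref{t:aff}(a).

\begin{lem}
If $dx=x'g$ with $x,x'\in\cY$, $d\in D^\times$ and $g\in G$, then $(g,d,1)\in\cJ$.
\end{lem}

\begin{proof}
Write $x=t+y$, $x'=t+y'$, $d=a+\delta$ and $g=a+\gamma$, with $a\in L$ and $\delta\in D^\perp$. Then
\begin{equation}\label{e:meet}
\delta t-t\gamma=y'a-ay+y'\gamma-\delta y.
\end{equation}
Put $c=\min(\nu(\delta),\nu(\gamma))$. The coefficient of $s^i$ on the left is $\delta_i\vp^i(t)-\gamma_it$, and $\delta_0=0$. For $0<i<n$ the values of $\nu$ on the two terms are distinct modulo $n$. So $\nu$ takes the value $c$ on the left side. On the right side it is at least $\nu_1+\min(\nu(a),c)$. Hence $c\geq\nu_1+\nu(a)$.

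In particular $a\ne0$, since $d\neq0$. After replacing $(g,d,x')$ by $(a^{-1}g,a^{-1}d,a^{-1}x'a)$ we may assume $a=1$. In both algebras $\fa_m=\{\nu\geq\nu_1\}$, so $\gamma\in\fa_m$ and $d\in J_D$. By Lemma \ref{l:act} we may replace $x$ by $dx$ and assume $\delta=0$. Now $\nu(y'\gamma)\geq\nu_1+n\lceil m/2\rceil\geq nm$, so \eqref{e:meet} gives $t\gamma\in\Lambda$. Thus $\gamma_0\in\fp_L^m$ and $g\in J_G$.
\end{proof}

\subsection{The reduction of the determinant}
Index $n\times n$ matrices by $0,\dots,n-1$. Let $P$ have entries $P_{j,j+1}=1$, corner entry $P_{n-1,0}$ equal to $1$ for even $m$ and to $\varpi$ for odd $m$, and zeros elsewhere. Put $E_i=\varpi^{\lfloor m/2\rfloor}P^i$ for $1\le i<n$, and $E_n=\varpi^m$. These matrices multiply as the $e_i$ of \S\ref{ss:J} do. Given variables $u_{ij}$, put $\Delta_i=\operatorname{diag}(u_{i0},\dots,u_{i,n-1})$ and
\[
M(u)=1+\sum_{i=1}^n\Delta_iE_i\quad(m\text{ even}),\qquad M(u)=1+\sum_{i=1}^nE_i\Delta_i\quad(m\text{ odd}).
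\]
The entries of $M(u)-1$ above, on and below the diagonal are divisible by $\varpi^{\lfloor m/2\rfloor}$, $\varpi^m$ and $\varpi^{\lceil m/2\rceil}$ respectively. Hence $\det M(u)=1+\varpi^m\mathcal N(u)$ with $\mathcal N\in\cO_K[u_{ij}]$. Let $N\in\FF_q[z_1,\dots,z_n]$ be obtained from $\mathcal N$ by reducing modulo $\varpi$ and setting $u_{ij}=z_i^{q^j}$. It is not constant, since $N(0,\dots,0,z)=\sum_jz^{q^j}$.

Let $x\in\cY$. In \eqref{e:det}, divide the $j$-th row by $\vp^j(t)$ if $m$ is even, and the $j$-th column if $m$ is odd. The resulting matrix is $M(u)$ with $u_{ij}=\vp^j(h_i/t)$. Lemma \ref{l:gauss}, applied first to $\per{\ }$ and then to $\per{\ }'$, gives
\begin{equation}\label{e:red}
\det x=\tau+\varpi^m\per{\xi'z'}',\qquad z'\in\cO_{C^\flat},\quad \bar z'=N(\bar h_1,\dots,\bar h_n).
\end{equation}

\begin{lem}\label{l:X}
We have $N(\bar h_1,\dots,\bar h_n)\in\FF_q$ if and only if $\hat x\in X(k)$.
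\end{lem}

\begin{proof}
Put $z_i=\bar h_i$. Let $M$ be the value of $M(u)$ at $u_{ij}=[z_i^{q^j}]\in\cO_{\breve K}$. Let $M'$ be obtained from it by changing each $u_{i0}$ to $[z_i^Q]$. Then $PM'P^{-1}=\vp(M)$, so
\[
\det M'/\det M\equiv1+\varpi^m[N(z)^q-N(z)]\pmod{\varpi^{m+1}}.
\]

Suppose $m$ is even, and let $\epsilon$ be the row $(1,0,\dots,0)$. To a row $\epsilon+\sum c_i\epsilon E_i$ with $c_i\in\cO_{\breve K}$, attach $1+\sum\bar c_ie_i\in\U(k)$. For $j<n$ we have $\epsilon E_j\Delta_i=[z_i^{q^j}]\epsilon E_j$, which matches $e_jz_i=z_i^{q^j}e_j$. So right multiplication by $M$ permutes these rows and induces right multiplication by $\bar x$. The row $\epsilon M'$ gives $F(\bar x)$. Hence $\epsilon M'M^{-1}=\epsilon+\sum c_i\epsilon E_i$ gives $F(\bar x)\bar x^{-1}$. The other rows of $M'M^{-1}$ are those of the identity, so its determinant is $1+\varpi^mc_n$. Thus $N^q-N=\pr_n(F(\bar x)\bar x^{-1})$.

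For odd $m$ use columns, attaching $1+\sum e_i\bar c_i$ to $\epsilon+\sum E_i\epsilon c_i$. The diagonal factors $\Delta_i'$ of $M'$ satisfy $\Delta'_iP^j\epsilon=P^j\epsilon[z_i^{q^{n-j}}]$ for $0\le j<n$, which matches $z_i^Qe_j=e_jz_i^{q^{n-j}}$. So $M'$ induces left multiplication by $F(\bar x)$, while $M\epsilon$ gives $\bar x$. The same reasoning, applied to $M'^{-1}M$, yields $(N-N^q)^Q=\pr_n(F(\bar x)^{-1}\bar x)$.
\end{proof}

\subsection{The formal model}
Let $\cY'\subset\tilde H'$ be the closed disc with coordinate $z'$ in \eqref{e:red}. It meets $K^\times\tau$ in $(1+\fp_K^m)\tau$, and $\bar z'=\bar a$ at the point $(1+\varpi^ma)\tau$. So
\[
\cZ=\cY\times_{\cY'}(1+\fp_K^m).
\]
Each of the three spaces on the right has a formal model given by its power-bounded functions. Let $\mathfrak Z$ be the fiber product of these models. The stabilizer of $\cY$ moves $\tau$ within $(1+\fp_K^m)\tau$, so it acts on $\tilde H'$ by additive isometries and preserves $\cY'$. It therefore acts on $\mathfrak Z$.

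To see that $\mathfrak Z$ is flat we may tilt. Its ring then becomes the completed quotient of the ring of continuous maps $1+\fp_K^m\to\cO_{C^\flat}\langle z_1^{1/q^\infty},\dots,z_n^{1/q^\infty}\rangle$ by the $q$-power roots of a single element. At each point of $1+\fp_K^m$ this element reduces to $N$ minus a constant, so it has Gauss norm $1$. The Gauss norm is multiplicative, so the quotient is torsion free.

By \eqref{e:red}, the special fiber of $\mathfrak Z$ is the pullback of $1+\fp_K^m\to\FF_q\subset\mathbb A^{1,\mathrm{perf}}_k$ along $N$. This is a perfect scheme, and Lemma \ref{l:X} identifies it with $X_k^{\mathrm{perf}}\times_{\FF_q}(1+\fp_K^m)$. Together with \S\ref{ss:sym}, this proves Theorem \ref{t:aff}. \qed

\part{The cohomology of the maximal variety}

\section{Proof of Theorem B}

In this part $n\geq1$, and all varieties are over $\FF_Q$.

\subsection{The Fourier transform}
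Fix a nontrivial character $\psi_0$ of $\FF_q$. For a function $R$ on a variety, let $\cL(R)$ be the rank one sheaf given by the $\psi_0$-part of the covering $z^q-z+R=0$. It depends only on $R$ modulo functions of the form $h^q-h$. Write $\psi(z)=\psi_0(\Tr_{\FF_Q/\FF_q}(bz))$, so that $\FF_q(b)=\FF_{q^f}$. The substitution $z\mapsto\sum_{j<n}(bz)^{q^j}$ shows that the $\psi$-part of the covering $z^Q-z+R=0$ is $\cL(bR)$.

The Fourier--Deligne transform on $\mathbb A^d$ is
\[
\mathrm{FT}(\mathcal P)=Rp_{1!}\bigl(p_2^*\mathcal P\otimes\cL(\textstyle\sum y_jy'_j)\bigr)[d].
\]
It preserves geometrically simple perverse sheaves \cite[\S\S1.2--1.3]{Lau}. It takes a pure perverse sheaf of weight $w$ to one of weight $w+d$ \cite[Thm.~2.2.1]{KL}.

\subsection{A family with fiber $X$}
Let
\[
\mathcal X=\{(y,g)\in Y\times\U:\pr_n(F(g)yg^{-1})=0\},
\]
and let $p\colon\mathcal X\to Y$ be the projection. Its fiber at $1$ is $X$. The map $(x,x')\mapsto(F(x)x^{-1},x'x^{-1})$ identifies $X\times X$ with the pullback of $\mathcal X$ along the Lang torsor $X\to Y$. Thus $\mathcal X=(X\times X)/U$. Let $\FF_Q$ act on the coordinate $g$, and let $\mathcal K$ be the $\psi$-part of $Rp_!\ql$. The $j$-th cohomology sheaf of $\mathcal K$ is then the local system on $Y$ attached by the Lang torsor to the degree $j$ part of $\rho_\psi$.

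\subsection{The key identity}
For elements $\alpha=\sum\alpha_je_j$ and $\beta=\sum\beta_je_j$ of our ring, with $e_0=1$, we have
\begin{equation}\label{e:key}
\pr_n(F(\alpha)\beta)=\sum_{j=0}^n\bigl(\beta_{n-j}\alpha_j^{q^{n-j}}\bigr)^{q^j}\equiv\pr_n(\beta\alpha)
\end{equation}
modulo functions $h^q-h$.

Put $n_1=n/f$. The centralizer $\U_1\subset\U$ of $b$ is defined by $a_j=0$ for $f\nmid j$. Let $S\subset\U$ be the affine space of dimension $n-n_1$ defined by $a_j=0$ for the positive multiples $j$ of $f$. Solving for the coefficients in increasing order, we can write each $g\in\U$ uniquely as $(1+ze_n)uv$, with $u\in\U_1\cap Y\cong\mathbb A^{n_1-1}$ and $v\in S$. In these coordinates $\mathcal X$ is the covering
\[
z^Q-z+R=0,\qquad R=\pr_n\bigl(F(uv)\,y\,(uv)^{-1}\bigr).
\]
Write $v^{-1}bv=b+\sum c_j(v)e_j$. Apply \eqref{e:key} to $\alpha=buv$ and $\beta=y(uv)^{-1}$. Since $F(b)=b$ and $u$ commutes with $b$, we get
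\[
bR\equiv\pr_n(y\,v^{-1}bv)=c_n(v)+\sum_{j=1}^{n-1}y_j\,c_{n-j}(v)^{q^j}.
\]
The right side is affine linear in $y$ and independent of $u$. Define $\iota\colon S\to\mathbb A^{n-1}$ by $\iota(v)=(c_{n-j}(v)^{q^j})_j$, and put $\mathcal P=\iota_!\cL(c_n)[n-n_1]$. Base change and the projection formula give
\begin{equation}\label{e:FT}
\mathcal K[n-1+i]\cong\mathrm{FT}(\mathcal P)(1-n_1),\qquad i=(n-n_1)+2(n_1-1).
\end{equation}

\subsection{Conclusion}
The function $c_j(v)$ is $(b-b^{q^j})v_j$ plus a polynomial in $v_1,\dots,v_{j-1}$, and $b\neq b^{q^j}$ when $f\nmid j$. So $\iota$ is a closed immersion followed by Frobenius powers on the coordinates. Hence $\mathcal P$ is a geometrically simple perverse sheaf, pure of weight $n-n_1$. By \eqref{e:FT}, $\mathcal K[n-1+i]$ is a geometrically simple perverse sheaf, pure of weight $n-1+i$. Its cohomology sheaves are lisse on $Y\cong\mathbb A^{n-1}$. So $\mathcal K$ is an irreducible local system of weight $i$, placed in degree $i$. It follows that $\rho_\psi$ is irreducible, lies in degree $i$, and is pure of weight $i$.

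By Schur's lemma, Frobenius acts on $\rho_\psi$ by a scalar $\lambda$. When $y=1$, the function $R$ vanishes at all $Q^{n-1}$ rational points $(u,v)$. So the trace formula gives $(-1)^i\lambda\dim\rho_\psi=Q^{n-1}$. As $|\lambda|=Q^{i/2}$, we get $\lambda=(-1)^iQ^{i/2}$ and $\dim\rho_\psi=Q^{(n-n_1)/2}$. \qed

\section{The representations $\rho_\psi$}

\subsection{A trace formula}
Let $\zeta\in\FF_Q^\times$ satisfy $\FF_q(\zeta)=\FF_{q^f}$. The group $\U_1$ and the fixed locus $X^\zeta=X\cap\U_1$ are the objects of \S\ref{ss:U} for the pair $(n_1,q^f)$. By Theorem B for that pair, the $\psi$-part of the cohomology of $X^\zeta$ is a line in even degree. Let $\psi^\natural$ be the character of $U_1=\U_1(\FF_Q)$ on this line.

By \cite[Thm.~3.2]{DL}, if $\zeta$ and $u$ are commuting automorphisms, of order prime to $q$ and dividing a power of $q$ respectively, then the Lefschetz number of $\zeta u$ on $X$ is that of $u$ on $X^\zeta$. Averaging over $\FF_Q$ against $\psi^{-1}$ gives
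\begin{equation}\label{e:trace}
\tr(\zeta u\mid\rho_\psi)=(-1)^i\psi^\natural(u)\qquad(u\in U_1).
\end{equation}

\subsection{An explicit model}
This subsection is not needed for Theorem A. The character $\psi^\natural$ is an $\FF_Q^\times$-invariant extension of $\psi$, and it is the only one. Indeed, suppose that an invariant character is trivial on the elements of $U_1$ with $a_1=\dots=a_j=0$, where $j<n$. It then induces a character of the coefficient $a_j$ which is invariant under some scalar $c^{1-q^j}\ne1$, and is therefore trivial. Descending induction on $j$ gives uniqueness. So $\psi^\natural$ is the character defined in \cite{BW} by the reduced norm.

Let $U_2\subset U$ consist of the elements $1+\sum a_je_j$ with the sum over $j>n/2$, $f\nmid j$. This subgroup is normalized by $U_1$. Put $\Gamma_0=U_1\ltimes U_2$, and extend $\psi^\natural$ trivially on $U_2$. If $n-n_1$ is even, put $\Gamma=\Gamma_0$. Otherwise $f$ is even and $n_1$ is odd, and we let $\Gamma$ be generated by $\Gamma_0$ and the elements $1+ae_{n/2}$ with $a\in\FF_{q^{n/2}}$.

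\begin{prop}\label{p:model}
The character $\psi^\natural$ extends to $\Gamma$, and every extension induces to $\rho_\psi$. Hence $\Ind_{\Gamma_0}^U\psi^\natural$ is a sum of $[\Gamma:\Gamma_0]$ copies of $\rho_\psi$.
\end{prop}

\begin{proof}
We use an averaging argument familiar from the Glauberman correspondence \cite{Gla}. For $u\in U_1$, the element $\zeta$ is a power of $\zeta u$, so $\zeta u$ has trivial centralizer in $U_2$. Hence $(u,v)\mapsto v\zeta uv^{-1}$ is a bijection $U_1\times U_2\to\zeta\Gamma_0$. By \eqref{e:trace}, the trace of $\zeta$ on the $(\Gamma_0,\psi^\natural)$-eigenspace of $\rho_\psi$ is
\[
|U_1|^{-1}\sum_{u\in U_1}\psi^\natural(u)^{-1}\tr(\zeta u\mid\rho_\psi)=(-1)^i.
\]
So this eigenspace is nonzero. Pairing $j$ with $n-j$ shows that $[U:\Gamma_0]=Q^{\lceil(n-n_1)/2\rceil}$. If $n-n_1$ is even, this is $\dim\rho_\psi$, and we are done.

Suppose $n-n_1$ is odd. Let $\Gamma^+$ be generated by $\Gamma_0$ and all $1+ae_{n/2}$ with $a\in\FF_Q$. These elements commute with $\Gamma_0$ modulo $U_2$, and those with $a\in\FF_{q^{n/2}}$ commute with each other. Also $\Gamma^+/\Gamma_0\cong\FF_Q$. So $\psi^\natural$ has exactly $q^{n/2}$ extensions to $\Gamma$, and the group $\Gamma^+/\Gamma$, of order $q^{n/2}$, permutes them. One extension occurs in $\rho_\psi$, and it induces to $\rho_\psi$ by dimension. By irreducibility its stabilizer in $\Gamma^+/\Gamma$ is trivial. So all the extensions are conjugate to it.
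\end{proof}

\part{The two correspondences}

\section{Notation and statement of Theorem C}

\subsection{Facts about the correspondences}
Call $x\in\cO_L^\times$ \emph{very regular} if $\FF_q(\bar x)=\FF_Q$. Let $\omega$ and $\mu$ be the unramified characters of $L^\times$ with
\[
\omega(\varpi)=(-1)^{n-1},\qquad\mu(\varpi)=(-1)^{n-1}Q^{-(n-1)/2}.
\]
We view characters of $L^\times$ as characters of $\cW_L$ through $\art_L$. If $\sigma(\pi)=\Ind_{L/K}(\theta\omega)$, then $\sigma^\sharp(\pi)=\Ind_{L/K}(\theta\mu)$, and $\pi$ has central character $\theta|_{K^\times}$.

We use that both correspondences respect twists, contragredients and central characters, and that $\JL$ preserves characters on regular elliptic elements up to the sign $(-1)^{n-1}$. We also use the following result, on which \cite{BW} relies as well.

\begin{thm}[Henniart {\cite[\S\S1.5, 3.14]{Hen92}}]\label{t:Hen}
If $\sigma(\pi)=\Ind_{L/K}(\theta\omega)$ is irreducible, then there is a sign $c$ such that $\tr\pi(x)=c\sum_{\gamma\in\Gal(L/K)}\theta(\gamma x)$ for all very regular $x$.
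\end{thm}

Finally we need two standard facts about an irreducible representation $R$ of an open subgroup $J\subset A^\times$ which contains the center and is compact modulo it. If only elements of $J$ intertwine $R$, then its induction and compact induction coincide and are irreducible, and supercuspidal when $A^\times=G$ \cite{Car}. The character at a regular elliptic $x$ is then the sum of $\tr R(g^{-1}xg)$ over the cosets $gJ$ with $g^{-1}xg\in J$ \cite[Thm.~A2]{Hen92}.

\subsection{The statement}
The projection $\cJ\to L^\times J_D\times\cW_L$ is surjective with kernel $J_G$. So for an irreducible admissible representation $\pi$ of $G$ we obtain a representation of $D^\times\times\cW_L$:
\[
\mathcal F(\pi)=\Ind_{L^\times J_D}^{D^\times}\Hom_{J_G}\bigl(\pi,H^{n-1}_c(X_k,\ql)\bigr).
\]

\begin{thmc}
If $\sigma(\pi)$ is induced from a primitive character, then $\mathcal F(\pi)\cong\JL(\pi)^\vee\otimes\sigma^\sharp(\pi)|_{\cW_L}$. Otherwise $\mathcal F(\pi)=0$.
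\end{thmc}

\section{Proof of Theorem C}

\subsection{Factoring the cohomology}
By Theorem B, $H^{n-1}_c(X_k,\ql)$ is the sum of the $\rho_\psi$ with $f=n$. For such a $\psi$, define a representation $\eta_A^\psi$ of $L^\times\ltimes J_A$ as follows. If $A$ is active, it is $\rho_\psi$, with $\varpi^lu\in L^\times$ acting as $\bar u$. If $A$ is passive, it is the character $(a,j)\mapsto\psi(\bar\jmath)$. Arithmetic Frobenius acts on $\rho_\psi$ by $\mu(\varpi)$. So by Theorem \ref{t:aff}(c), the element $(aj,a'j',w)\in\cJ$ acts on $H_c^{n-1}(X_k,\ql)$ as
\begin{equation}\label{e:factor}
\bigoplus_\psi\ \mu(a'/a)\ \eta_G^\psi(a,j)\otimes\eta_D^{\psi^{-1}}(a',j').
\end{equation}

The primitive characters $\theta$ are those which satisfy $\theta(1+\varpi^ma)=\psi(\bar a)$, $a\in\cO_L$, for one of these $\psi$. We then say that $\theta$ lies over $\psi$. The formula $R_A^\theta(aj)=\theta(a)\eta_A^\psi(a,j)$ defines an irreducible representation of $L^\times J_A$. For every $\theta$ over $\psi$, the $\psi$-summand of \eqref{e:factor} is the restriction to $\cJ$ of
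\begin{equation}\label{e:triple}
R_G^\theta\boxtimes R_D^{\theta^{-1}}\boxtimes\theta\mu.
\end{equation}

\subsection{The induced representations}

\begin{lem}\label{l:conj}
Let $\zeta,\zeta'\in\cO_L$ with $\zeta$ very regular, and let $g\in A^\times$. If $g^{-1}(\zeta+\fa_m)g$ meets $\zeta'+\fa_m$, then $g\in s_A^iL^\times J_A$ for some $0\le i<n$ with $\zeta\equiv\vp^i(\zeta')\bmod\fp_L$.
\end{lem}

\begin{proof}
Comparing reduced characteristic polynomials modulo $\varpi$ shows that $\zeta'$ is very regular. For any very regular $\zeta_1$ and any $l\geq1$, the map $c\mapsto\zeta_1c-c\zeta_1$ is bijective on $\fa_m^l\cap A^\perp$, because it multiplies $Ls_A^i$ by the unit $\zeta_1-\vp^i(\zeta_1)$. So for $y\in\fa_m^l\cap A^\perp$, some element of $1+\fa_m^l$ conjugates $\zeta_1+y$ into $\zeta_1+\fa_m^{l+1}$. In the limit, every element of $\zeta+\fa_m$ is conjugate under $1+\fa_m$ to an element of $\zeta+\fp_L$, and likewise for $\zeta'$. After multiplying $g$ on both sides by elements of $1+\fa_m$, we may therefore assume that $g^{-1}(\zeta+\fp_L)g$ meets $\zeta'+\fp_L$. Then $g$ normalizes $L$, so $g\in s_A^iL^\times$ with $i$ as stated. Such elements normalize $1+\fa_m$.
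\end{proof}

\begin{prop}\label{p:ind}
Let $\theta$ be primitive. Then $\pi_\theta=\Ind_{L^\times J_G}^GR_G^\theta$ is irreducible, $\sigma(\pi_\theta)=\Ind_{L/K}(\theta\omega)$, and $\Ind_{L^\times J_D}^{D^\times}R_D^\theta=\JL(\pi_\theta)$.
\end{prop}

\begin{proof}
Let $\psi_K$ be a character of $K$ which is trivial on $\fp_K^{m+1}$ but not on $\fp_K^m$. Under the pairing $\psi_K(\Trd(xy))$, the annihilator of $\fa_{m+1}$ is $\fa_m$. For $y\in\fa_{m+1}$ with $L$-component $y_0$, the operator $R_A^\theta(1+y)$ is the scalar $\theta(1+y_0)$. This is an additive character of $y_0\in\fp_L^{\lfloor m/2\rfloor+1}$. So it equals $\psi_K(\Trd(\beta y))$ for some $\beta\in\cO_L$, and $\beta$ is very regular because $\theta$ is primitive. If $g$ intertwines $R_A^\theta$, then $\beta-g^{-1}\beta g$ annihilates $\fa_{m+1}\cap g^{-1}\fa_{m+1}g$, and so lies in $\fa_m+g^{-1}\fa_mg$. Lemma \ref{l:conj} with $\zeta=\zeta'=\beta$ gives $g\in L^\times J_A$. Thus both induced representations are irreducible.

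For very regular $x$ we have $\tr R_A^\theta(x)=\pm\theta(x)$, with a sign independent of $x$. In the active case this is \eqref{e:trace}. By Lemma \ref{l:conj}, exactly the $n$ cosets $s_A^iL^\times J_A$ contribute to the induced character at $x$. Its value is therefore $\pm\sum_\gamma\theta(\gamma x)$.

Let $\pi$ be either $\pi_\theta$ or the representation of $G$ with $\JL(\pi)=\Ind R_D^\theta$. It remains to show that $\sigma(\pi)=\Ind_{L/K}(\theta\omega)$. Reduced norms of elements of $L^\times J_A$ have valuation in $n\mathbb Z$. So $\pi$ is invariant under twisting by an unramified character of order $n$. The same then holds for the irreducible socle of the indecomposable Weil--Deligne representation $\sigma(\pi)$. Taking determinants shows that the socle has dimension $n$. Hence $\sigma(\pi)$ is irreducible, and it equals $\Ind_{L/K}(\theta'\omega)$ for some $\theta'$.

Central characters give $\theta'=\theta$ on $K^\times$. Theorem \ref{t:Hen} gives $\sum_\gamma\theta'(\gamma x)=c\sum_\gamma\theta(\gamma x)$ for all very regular $x$, with a fixed sign $c$. Let $x$ vary in a coset of $1+\fp_L$. The $n$ conjugates of $\theta$ are distinct on $1+\fp_L$. By linear independence of characters, after conjugating $\theta'$ we have $\theta'=\theta$ on $1+\fp_L$ and $\theta'(x)=c\,\theta(x)$ for all very regular $x$. If $\bar x$ generates the group $\FF_Q^\times$, then both $x$ and $x^2$ are very regular. So $c=1$ and $\theta'=\theta$.
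\end{proof}

\subsection{Completion of the proof}
Fix $\psi$. The representations $R_G^\theta$ with $\theta$ over $\psi$ are the twists of any one of them by the characters of the abelian group $L^\times J_G/J_G$. This group acts semisimply on $\Hom_{J_G}(\pi,R_G^\theta)$, because the image of $K^\times$ has finite index and acts by scalars. Its eigenspaces are the spaces $\Hom_{L^\times J_G}(\pi,R_G^\theta)=\Hom_G(\pi,\pi_\theta)$, for $\theta$ over $\psi$. By \eqref{e:triple} and Proposition \ref{p:ind},
\[
\mathcal F(\pi)=\bigoplus_{\theta\text{ primitive}}\Hom_G(\pi,\pi_\theta)\otimes\JL(\pi_\theta)^\vee\otimes\theta\mu.
\]
Twisting by $\omega$ preserves primitivity. So the sum vanishes unless $\sigma(\pi)=\Ind_{L/K}(\theta\omega)$ with $\theta$ primitive. In that case the $n$ conjugates of $\theta$ contribute once each, and $\bigoplus_\gamma\theta^\gamma\mu=\sigma^\sharp(\pi)|_{\cW_L}$. \qed

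\section{Proof of Theorem A}

Let $V$ be the union of the translates of $\cZ$, with the disjoint union of the translates of $\mathfrak Z$ as its formal model. By Theorem \ref{t:aff}(a), the group $G\times D^\times\times\cW_K$ acts on $V$ and $\overline V$, and the restriction of $H_c^{n-1}(\overline V,\ql)$ to $G\times D^\times\times\cW_L$ is induced from $\cJ$. Frobenius reciprocity gives
\begin{equation}\label{e:final}
\Hom_G\bigl(\pi,H_c^{n-1}(\overline V,\ql)\bigr)=\Ind_{L^\times J_D}^{D^\times}\Hom_{J_G}\bigl(\pi,H_c^{n-1}(\overline\cZ,\ql)\bigr).
\end{equation}

Let $\Xi$ be any set of smooth characters of $K^\times$ which restricts bijectively onto the smooth characters of $1+\fp_K^{m+1}$. On each coset of $1+\fp_K^{m+1}$, the elements of $\Xi$ form a basis of the locally constant functions. Perfection does not change cohomology, so Theorem \ref{t:aff}(b) gives an isomorphism of representations of $\cJ$:
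\[
H_c^{n-1}(\overline\cZ,\ql)=\bigoplus_{\chi\in\Xi}H^{n-1}_c(X_k,\ql)\otimes(\chi\circ\kappa).
\]
The summand indexed by $\chi$ contributes $\mathcal F(\pi\otimes\chi^{-1})\otimes(\chi\circ\kappa)$ to \eqref{e:final}. By Theorem C, (1) implies (2).

Conversely, suppose that $\sigma(\pi\otimes\chi_0^{-1})$ is induced from a primitive character, and choose $\Xi$ to contain $\chi_0$. If $\chi\in\Xi$ contributes, then $(\chi/\chi_0)\circ N_{L/K}$ is trivial on $1+\fp_L^{m+1}$. The norm maps this group onto $1+\fp_K^{m+1}$, so $\chi=\chi_0$. By Theorem C and compatibility with twists, \eqref{e:final} is $\JL(\pi)^\vee\otimes\sigma^\sharp(\pi)$ as a representation of $D^\times\times\cW_L$. In particular (1) holds.

As a representation of $D^\times\times\cW_K$, the space \eqref{e:final} is therefore $\JL(\pi)^\vee\otimes\sigma$, where $\sigma$ and $\sigma^\sharp(\pi)$ agree on $\cW_L$. The representation $\sigma^\sharp(\pi)$ is irreducible and induced from a character of $\cW_L$. By Frobenius reciprocity it embeds in $\sigma$, and the two have the same dimension. Hence $\sigma\cong\sigma^\sharp(\pi)$. \qed

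\end{document}
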